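\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cob}{\mathsf{Cob}_3^{\calc}}
\newcommand{\vect}{\mathsf{Vect}_{\Bbbk}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Mainthm}{Theorem}
\renewcommand{\theMainthm}{\Alph{Mainthm}}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{A Short Proof of the Boundary Characterization of Turaev--Viro TQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K16, 57K31}

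\begin{document}

\begin{abstract}
Steffen and Schweigert showed that four local conditions on free boundaries single out the Turaev--Viro theory of a spherical fusion category. We give a short, self-contained proof. The conditions are read off from a cellular state sum, whose invariance follows by cutting convex cells with hyperplanes. A trace argument then passes from invariants to field theories. No skeleton is evaluated explicitly, no state space is computed, and no theorem on moves between skeleta, triangulations or handle decompositions is quoted. Independence of the skeleton, previously a hypothesis, follows for all manifolds with empty gluing boundary.
\end{abstract}

\maketitle

\section{Introduction}

A three-dimensional topological field theory can be specified by a formula, or by the way it responds to local changes of a manifold. The second description is convenient when the theory admits free boundaries, because a manifold can then be taken apart one handle at a time.

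Let $\calc$ be a spherical fusion category, and consider compact oriented 3-manifolds with a $\calc$-colored graph on the boundary. Steffen and Schweigert \cite{SS} call an invariant of these objects \emph{boundary local} if it obeys four rules. Three rules govern the removal of a ball, the drilling of a tunnel and the cut along a disk. The fourth fixes the value on a decorated ball (Definition~\ref{defLocal}).

\begin{Question}
Which invariants, and which field theories, are boundary local?
\end{Question}

The answer given in \cite[Theorems~3.8, 3.11 and~3.24]{SS} is that only the Turaev--Viro ones are. We prove it in the following three parts.

\begin{Mainthm}[Theorem~\ref{thmUnique}]\label{A}
A multiplicative boundary local invariant is equal to the Turaev--Viro state sum of any skeleton.
\end{Mainthm}

\begin{Mainthm}[Theorem~\ref{thmExist}]\label{B}
The Turaev--Viro state sum does not depend on the skeleton, and it is a multiplicative boundary local invariant.
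\end{Mainthm}

\begin{Mainthm}[Theorem~\ref{thmTQFT}]\label{C}
Up to monoidal isomorphism there is exactly one boundary local TQFT. Any boundary-defect TQFT that extends the state sum, in particular the Turaev--Viro defect TQFT, is isomorphic to it.
\end{Mainthm}

In \cite{SS}, independence of the skeleton is assumed (Hypothesis~2.17 there), and most of the work goes into Theorems~\ref{B} and~\ref{C}. It consists of evaluations of particular skeleta, a computation of the state space of the annulus, and a spanning tree argument for the ball. The rules are then extended to cobordisms with gluing boundary, non-degeneracy is deduced, and the comparison lemma \cite[Lemma~17.2]{TV} is applied.

Two observations make these steps unnecessary. First, once Theorem~\ref{A} is known for every skeleton, Theorem~\ref{B} only asks for the existence of \emph{some} multiplicative boundary local invariant. We use a state sum that has one weight for each interior cell of a cell decomposition. Each of the three moves deletes interior cells, so the rules can be read off from the weights. Second, the moves turn a cylinder into a linear combination $E$ of cobordisms that factor through the empty surface. In a boundary local TQFT all positive powers of $\id-E$ have trace zero. Hence $E$ is invertible, and this determines the theory.

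Several ingredients come from earlier work. The proof of Theorem~\ref{A} follows the idea of \cite[Theorem~3.8]{SS}, which also appears in \cite[Section~4]{BGK}; we treat boundary graphs and faces of any topology in one step. The cellular sum is that of \cite{TVi,BW} in the polytopal form of Balsam and Kirillov \cite{BK}, with a boundary graph added as in \cite{KS,W}. The three local checks in Proposition~\ref{propIndep} are those of \cite[Section~5]{BK}. Invariants obeying rules of this kind have been constructed by comparing handle decompositions \cite{W,LMWW}, from a presentation of the cobordism category \cite{CGPV}, and from PLCW decompositions \cite{RW}. The moves between PLCW decompositions are derived in \cite{K} from Alexander's theorem on stellar moves. We need none of these comparison theorems, because two convex decompositions can be compared directly by the classical device of a hyperplane arrangement. Finally, we use the universal construction of \cite{BHMV}. Its application to free boundaries, with state spaces spanned by decorated collars, is found in \cite{RW}; see also \cite{LMWW} and \cite[Proposition~3.23]{SS}.

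Section~\ref{secPrel} fixes the definitions and proves the algebraic identities we need. Theorem~\ref{A} is proved in Section~\ref{secUnique}, Theorem~\ref{B} in Section~\ref{secExist} and Theorem~\ref{C} in Section~\ref{secTQFT}. We do not revisit the application to Dijkgraaf--Witten theory in \cite[Section~4]{SS}.

\section{Preliminaries}\label{secPrel}

\subsection{Spherical categories and dual coupons}

Let $\Bbbk$ be an algebraically closed field of characteristic zero and $\calc$ a spherical fusion category over $\Bbbk$. Let $\calo$ be a set of representatives of the simple objects, and put $d_x=\dim(x)$ and $D=\sum_{x\in\calo}d_x^2$. These scalars are nonzero \cite[Proposition~4.8.4 and Theorem~7.21.12]{EGNO}.

A \emph{colored graph} on an oriented surface consists of oriented strands labeled by objects and coupons labeled by morphisms. A closed strand carries an identity coupon, which we suppress. We use the usual graphical calculus \cite{TV}. A colored graph $\Gamma$ on a sphere has a value $\langle\Gamma\rangle\in\Bbbk$. Coupons may be rotated, a strand may be reversed if its label is dualized, and adjacent parallel strands may be replaced by their tensor product.

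The trace of the composition puts $\Hom(A,B)$ and $\Hom(B,A)$ in duality. We write $\{\alpha^*\}$ for the basis dual to a basis $\{\alpha\}$. Suppose that some strands cross a circle, and let $X$ be the tensor product of their labels in cyclic order, dualized according to direction. We can cut the strands and close them up on the two sides by coupons $\alpha\in\Hom(\one,X)$ and $\alpha^*\in\Hom(X,\one)$. We call these \emph{dual coupons}. The tensor $\sum_\alpha\alpha\otimes\alpha^*$ depends neither on the basis nor on where the cyclic order starts.

\begin{Lemma}\label{lemAlg}\quad
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $f\colon\one\to X$ and $g\colon X\to\one$ we have $gf=\sum_\alpha(g\alpha)(\alpha^*f)$.
\item Let $x$ run through $\calo$, and let $\alpha$ and $\beta$ run through bases of $\Hom(A,x)$ and $\Hom(x,B)$. The morphisms $\beta\alpha$ form a basis of $\Hom(A,B)$, with dual basis $d_x\,\alpha^*\beta^*$.
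\item If $\phi$ is a function on isomorphism classes of objects that is additive under direct sums, then
\[
\sum_{x,y\in\calo}d_xd_y\,\phi(x\otimes y)=D\sum_{z\in\calo}d_z\,\phi(z).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), expand $f$ in the basis $\{\alpha\}$. In (b), the $\beta\alpha$ form a basis by semisimplicity. Schur's lemma gives $\alpha\alpha^*=\beta^*\beta=d_x^{-1}\id_x$, and mixed compositions vanish. Thus $\beta\alpha$ pairs to $d_x^{-1}$ with $\alpha^*\beta^*$ and to zero with the others. For (c), the multiplicity $N_{xy}^z$ of $z$ in $x\otimes y$ equals that of $y$ in $x^*\otimes z$. Hence $\sum_yd_yN_{xy}^z=d_xd_z$. Multiply by $d_x\phi(z)$ and sum over $x$ and $z$.
\end{proof}

\subsection{Cobordisms with boundary defects}

In dimension three it makes no difference whether manifolds are topological or piecewise linear (PL), and we work with the latter. We use the following standard facts \cite[Chapters~2 and~3]{RS}. A PL homeomorphism of compact polyhedra becomes simplicial after subdividing both sides. Regular neighborhoods exist and are unique up to ambient isotopy. Two equally oriented embeddings of a disk in the interior of a connected oriented surface are ambient isotopic (the disk theorem). We also use that a PL sphere in $\mathbb{R}^3$ bounds a ball.

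The category $\Cob$ is that of \cite[Definition~2.9]{SS}. Its objects are compact oriented surfaces with finitely many signed points on the boundary, labeled by objects of $\calc$. A morphism $\Sigma\to\Sigma'$ is a compact oriented 3-manifold $M$ with an embedding of $\overline\Sigma\sqcup\Sigma'$ in $\partial M$, whose image is the \emph{gluing boundary}. The remaining \emph{free boundary} carries a colored graph ending at the labeled points. Morphisms are taken up to homeomorphisms preserving all data, and are composed by gluing. The category is rigid and symmetric monoidal under disjoint union. The trace $\tr W$ of $W\colon\Sigma\to\Sigma$ is obtained by gluing the two ends of $W$.

A morphism $\varnothing\to\varnothing$ is a \emph{decorated manifold} $(M,\Gamma)$, that is, a manifold with a colored graph $\Gamma\subset\partial M$. An \emph{invariant} is a function $\omega\colon\Cob(\varnothing,\varnothing)\to\Bbbk$. It is \emph{multiplicative} if it sends disjoint unions to products. A \emph{boundary-defect TQFT} is a symmetric monoidal functor $Z\colon\Cob\to\vect$ to finite-dimensional vector spaces. It restricts to a multiplicative invariant, and $Z(\tr W)=\tr Z(W)$. We extend invariants and functors linearly to formal linear combinations of cobordisms.

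\subsection{The Turaev--Viro state sum of a skeleton}

A \emph{skeleton} of $(M,\Gamma)$ is a 2-polyhedron $P\subset M$ containing $\partial M$ whose complement is a union of $n(P)$ open 3-balls. It comes with a graph $P^{(1)}\subset P$ such that $P\setminus P^{(1)}$ is an oriented surface. The graphs $P^{(1)}$ and $\Gamma$ meet only in finitely many crossings of edges. For example, one can take the 2-skeleton of a triangulation in general position. The vertices of the graph $R=P^{(1)}\cup\Gamma$, including coupons and crossings, are the \emph{nodes}. Its edges are the \emph{rims}, and the components of $P\setminus R$ are the \emph{faces}.

Let $c$ be a coloring of the faces by elements of $\calo$. Take a small ball around each node, or a half-ball if the node lies on $\partial M$. Its boundary sphere carries the \emph{link graph}. This consists of the curves in which the faces leave the ball, labeled by $c$, the part of $\Gamma$ in the ball, and a coupon wherever a rim leaves the ball. Place dual coupons at the two ends of each rim, multiply the values of all link graphs, and sum over the bases. Call the result $|c|$. The state sum of \cite[Section~2.3]{SS} is
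\begin{equation}\label{eqTV}
|M,\Gamma|_P=D^{-n(P)}\sum_c\ \prod_{\text{faces }a}d_{c(a)}^{\,\chi(a)}\ |c|.
\end{equation}
The Turaev--Viro defect TQFT $|\cdot|_\calc$ of \cite[Theorem~2.18]{SS} is a boundary-defect TQFT whose values on decorated manifolds are given by \eqref{eqTV}. We need nothing else about it.

\section{Boundary locality and Turaev--Viro theories}

\subsection{Boundary local invariants are state sums}\label{secUnique}

\begin{Definition}[{\cite[Definition~3.3]{SS}}]\label{defLocal}
An invariant $\omega$ is \emph{boundary local} if it obeys the following rules.
\begin{enumerate}[label=(P\arabic*)]
\item If $M'$ arises from $M$ by removing an open ball from the interior (a \emph{pocket}), then $\omega(M',\Gamma)=D\,\omega(M,\Gamma)$.
\item Let $M'$ arise by removing a \emph{tunnel}: a cylinder $\mathbb{D}^2\times I$ that misses $\Gamma$ and meets $\partial M$ exactly in its two end disks. Let $m(x)$ be its meridian, oriented in either way and labeled by $x$. Then
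\[
\omega(M,\Gamma)=\sum_{x\in\calo}d_x\,\omega(M',\Gamma\cup m(x)).
\]
\item Let $M'$ arise by cutting along a properly embedded disk $F$ whose boundary crosses $\Gamma$ transversely and misses its coupons. Equivalently, remove the \emph{tube} $F\times I$. Let $\Gamma_\alpha$ be the cut graph, closed up by dual coupons $\alpha$, $\alpha^*$ on the two copies of $F$. Then $\omega(M,\Gamma)=\sum_\alpha\omega(M',\Gamma_\alpha)$.
\item On a ball, $\omega(B^3,\Gamma)=\langle\Gamma\rangle$.
\end{enumerate}
A boundary-defect TQFT is boundary local if its invariant is.
\end{Definition}

\begin{Theorem}\label{thmUnique}
If $\omega$ is multiplicative and boundary local, then $\omega(M,\Gamma)=|M,\Gamma|_P$ for every decorated manifold and every skeleton $P$ of it.
\end{Theorem}

\begin{proof}
(1) The graphical calculus is valid for $\omega$ inside any disk $U\subset\partial M$. Indeed, push the interior of $U$ into $M$ and cut along it. This splits off a ball, so (P3), (P4) and multiplicativity give
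\[
\omega(M,\Gamma)=\sum_\alpha\langle(\Gamma\cap U)\cup\alpha^*\rangle\ \omega\bigl(M,(\Gamma\setminus U)\cup\alpha\bigr).
\]
The right-hand side depends on $\Gamma\cap U$ only through the morphism it represents, and it does so linearly.

(2) Let $N$ be a regular neighborhood of $P$. Its complement consists of $n(P)$ pockets, so $\omega(M,\Gamma)=D^{-n(P)}\omega(N,\Gamma)$ by (P1). The manifold $N$ is the union of a regular neighborhood $H$ of $R$ and one plate $\bar a\times I$ for each face $a$. Here $\bar a$ is a compact surface with interior homeomorphic to $a$, and the plate is attached to $H$ along $\partial\bar a\times I$. For a face in $\partial M$, one side of the plate lies in $\partial M$.

We claim that $\omega$ is unchanged if we remove the plate, draw the curves $\partial\bar a\times\{\frac12\}$ with label $x$, and sum over $x\in\calo$ with weight $d_x^{\chi(a)}$. If $\bar a$ is a disk, this is (P2).

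If $\bar a$ is any surface with boundary, write it as a disk with $1-\chi(a)$ bands attached. Remove the thickened disk by (P2), which gives the weight $d_x$. Each thickened band is now a tube carrying two opposite strands labeled by $x$. The space $\Hom(\one,x\otimes x^*)$ is spanned by the coevaluation, and the dual vector is $d_x^{-1}$ times the evaluation. By (P3) and step~(1), removing the tube joins the two strands at each of its ends and gives a factor $d_x^{-1}$. Removing all bands leaves the asserted curves and weight. If $\bar a$ is closed, there are $2-\chi(a)$ bands and a second disk. That disk leaves a ball with one loop, which contributes $d_x$ by (P4). This proves the claim.

(3) Removing all plates gives the sum over $c$ in \eqref{eqTV}, with $|c|$ replaced by the value of $\omega$ on $H$, decorated with $\Gamma$ and the colored curves. Cut $H$ across the middle of each rim by (P3). What remains is one ball for each node, carrying its link graph. By (P4) and multiplicativity, the value on $H$ is $|c|$.
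\end{proof}

\subsection{The characterization of Turaev--Viro TQFTs}

\subsubsection{The state sum is boundary local}\label{secExist}

\begin{Theorem}\label{thmExist}
The scalar $|M,\Gamma|_P$ does not depend on $P$. It defines a multiplicative boundary local invariant.
\end{Theorem}

By Theorem~\ref{thmUnique}, it is enough to construct one multiplicative boundary local invariant.

Let $K$ be a decomposition of $M$ into cells, each closed cell being an embedded PL ball whose boundary is a union of cells. We call $K$ \emph{convex} if it is the image under a PL homeomorphism of a complex of convex polytopes in some $\mathbb{R}^N$. Triangulations are convex. A cell is \emph{interior} if it is not contained in $\partial M$. Assume that $\Gamma$ is \emph{transverse} to $K$: it misses the vertices, its coupons miss the edges, and its strands meet the edges in finitely many crossings.

Mark every crossing of $\Gamma$ with an edge, and mark one point on every interior edge. Each marked point is given a label and a sense of rotation around its edge. At a crossing, both come from $\Gamma$. On an interior edge $e$, choose the sense arbitrarily and take a label $c(e)\in\calo$.

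For each 3-cell $\sigma$, draw a colored graph $\Gamma_\sigma$ on the sphere $\partial\sigma$ as follows.
\begin{itemize}
\item On a 2-cell contained in $\partial M$, draw the part of $\Gamma$ that it contains.
\item On an interior 2-cell $F$, draw one coupon and join it radially to the marked points of $\partial F$.
\end{itemize}
Two arcs meet at each marked point of $\partial\sigma$. They form a strand with the label and sense of that point. An interior 2-cell lies in two 3-cells, and we make its two coupons dual. With $v(K)$ the number of interior vertices, set
\begin{equation}\label{eqTau}
\tau_K(M,\Gamma)=D^{-v(K)}\sum_c\ \prod_{e\text{ interior}}d_{c(e)}\ \sum_{\text{bases}}\ \prod_\sigma\langle\Gamma_\sigma\rangle.
\end{equation}
Reversing the sense at $e$ amounts to dualizing $c(e)$, so the choice of senses does not matter.

The strands through the marked point of an interior edge form a closed chain around that edge, passing from one 3-cell to the next through dual coupons. A closed strand of $\Gamma$ gives a chain of the same kind. We call both \emph{rings}.

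\begin{Lemma}\label{lemRing}
In the sum $\sum_{\textup{bases}}\prod_\sigma\langle\Gamma_\sigma\rangle$, let two adjacent parallel rings have labels $x$ and $y$. Summing over $x,y\in\calo$ with weight $d_xd_y$ gives $D$ times the result for a single ring with label $z$, summed with weight $d_z$.
\end{Lemma}

\begin{proof}
The two rings may be replaced by one with label $x\otimes y$. By Lemma~\ref{lemAlg}(c), it suffices to show that the sum is additive in the label $X$ of a ring. Write $X=\bigoplus_jz_j$. Wherever the ring passes through dual coupons, choose bases adapted to this decomposition. A strand joining two coupons gives zero unless the same summand is selected at both of its ends. So only the terms that select one summand along the whole ring survive, which is additivity.
\end{proof}

\begin{Proposition}\label{propIndep}
The scalar $\tau_K(M,\Gamma)$ is the same for all convex decompositions $K$ to which $\Gamma$ is transverse.
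\end{Proposition}

\begin{proof}
(1) A \emph{bisection} divides one $k$-cell into two by a new $(k-1)$-cell and keeps all other cells. We show that it preserves \eqref{eqTau}, provided that $\Gamma$ is transverse to the finer decomposition. Convexity is not needed here. Bisecting a cell in $\partial M$ changes no term of the sum. For an interior cell there are three cases.
\begin{itemize}
\item $k=3$. The graph $\Gamma_\sigma$ is cut along a circle and closed up by dual coupons. This preserves its value by Lemma~\ref{lemAlg}(a).
\item $k=2$. Each of the two coupons of the cell becomes a pair of coupons joined by a strand $x$, and $x$ is summed with weight $d_x$. By Lemma~\ref{lemAlg}(b), this is again a sum over dual bases for the original cell.
\item $k=1$. The ring around the edge is doubled, which gives a factor $D$ by Lemma~\ref{lemRing}. The new interior vertex gives $D^{-1}$.
\end{itemize}

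(2) Let $K$ be a complex of convex polytopes in $\mathbb{R}^N$, and let $L$ be a linear subdivision of it. Choose finitely many hyperplanes such that each cell of $K$ or $L$ is an intersection of closed half-spaces bounded by them. Cutting $K$ by all these hyperplanes gives the same complex as cutting $L$ by them: both consist of the cells of the arrangement that lie in $|K|$. The cut by a single hyperplane is a sequence of bisections. Among the cells with points strictly on both sides, bisect first the edges, then the 2-cells, then the 3-cells.

Any two convex decompositions $K$ and $K'$ of $M$ have linear subdivisions that agree as decompositions of $M$. They are therefore joined by a finite chain of bisections and inverse bisections.

(3) It remains to make $\Gamma$ transverse to all members of this chain. Let $K^*$ be a common subdivision of the members, and let $G$ be the union of the edges of $K$ and $K'$ in $\partial M$. The graph $\Gamma$ meets $G$ in finitely many points. If one of them is a vertex of $K^*$, push the strand off it to one side. At most one edge of $K$ and one edge of $K'$ pass through that point, and the strand still crosses each of them exactly once there. Now $\Gamma$ is transverse to $K^*$ near $G$, and general position in $\partial M\setminus G$ makes it transverse everywhere. Neither step changes $\tau_K$ or $\tau_{K'}$. Hence $\tau_K=\tau_{K'}$ by step~(1).
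\end{proof}

Write $\tau(M,\Gamma)$ for the common value. Homeomorphisms carry convex decompositions to convex decompositions, so $\tau$ is an invariant. In particular, it is unchanged by isotopies of $\Gamma$. It is clearly multiplicative.

\begin{Proposition}\label{propLocal}
The invariant $\tau$ is boundary local.
\end{Proposition}

\begin{proof}
For each rule we choose a decomposition adapted to it.

(P4) Regard the ball as a single tetrahedron. Then \eqref{eqTau} is $\langle\Gamma\rangle$.

(P3) Triangulate the cut manifold $M'$ so that the two copies of $F$ are single triangles, identified affinely and at least three edges apart. To obtain such a triangulation $K'$, take a fine one, choose a triangle inside each copy of $F$, and move these triangles onto the two copies by the disk theorem. Gluing the two triangles gives a triangulation $K$ of $M$. Make $\Gamma$ transverse to $K$ by an isotopy preserving $\partial F$. The interior cells of $K$ are those of $K'$ together with $F$, and the dual coupons on $F$ are the coupons added to form $\Gamma_\alpha$. Thus $\tau_K(M,\Gamma)=\sum_\alpha\tau_{K'}(M',\Gamma_\alpha)$, term by term.

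(P1) and (P2) Let $A$ be the center of the pocket or the core arc of the tunnel. Choose a triangulation $K$ in which $A$ is a full subcomplex, meaning that every simplex with all its vertices in $A$ lies in $A$. Make $\Gamma$ transverse to $K$. Let $f$ be the function that is linear on simplices, equals $1$ on the vertices of $A$, and equals $0$ on the other vertices. For small $\varepsilon>0$, the set $\{f\geq1-\varepsilon\}$ is a regular neighborhood of $A$ missing $\Gamma$. We may therefore take $M'=\{f\leq1-\varepsilon\}$. The truncated simplices and their faces form a convex decomposition $K'$ of $M'$. Its interior cells are the truncations of the interior cells of $K$ that do not lie in $A$.

If $A$ is a point, the only change in \eqref{eqTau} is that $v(K')=v(K)-1$. This is (P1).

If $A$ is an arc with edges $e_1,\dots,e_k$, then these $k$ interior edges and $k-1$ interior vertices disappear. Let $m_j\subset\partial M'$ be the meridian that runs once through the truncated tetrahedra around $e_j$. Adding $m_j$ to $\Gamma$ restores exactly the ring around $e_j$ in the graphs $\Gamma_\sigma$. Hence
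\[
\tau(M,\Gamma)=D^{1-k}\sum_{x_1,\dots,x_k\in\calo}d_{x_1}\cdots d_{x_k}\ \tau\bigl(M',\Gamma\cup m_1(x_1)\cup\dots\cup m_k(x_k)\bigr).
\]
The $m_j$ are isotopic to adjacent parallel copies of $m$. Applying Lemma~\ref{lemRing} $k-1$ times gives (P2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmExist}]
By Proposition~\ref{propLocal} and Theorem~\ref{thmUnique}, we have $|M,\Gamma|_P=\tau(M,\Gamma)$ for every skeleton $P$.
\end{proof}

\subsubsection{Uniqueness of the field theory}\label{secTQFT}

To pass from invariants to functors, we apply the moves to a cylinder.

\begin{Lemma}\label{lemCyl}
For each object $\Sigma$ of $\Cob$ there is a finite linear combination
\[
E_\Sigma=\sum_i\lambda_i\,a_i\circ b_i,\qquad b_i\colon\Sigma\to\varnothing,\quad a_i\colon\varnothing\to\Sigma,
\]
such that replacing a copy of the identity cylinder $\Sigma\times I$ in a decorated manifold by $E_\Sigma$ does not change $\tau$.
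\end{Lemma}

\begin{proof}
Remove a disk from each closed component of $\Sigma$. Then remove bands, that is, neighborhoods of disjoint proper arcs missing the labeled points, until only disks remain. Put $J=[\frac13,\frac23]$. The products with $J$ of the removed disks, the bands and the remaining disks are, in this order, pockets, tunnels and tubes. Removing them by (P1), (P2) and (P3) deletes $\Sigma\times J$. This leaves a linear combination of pairs of decorated collars $b_i$, $a_i$, which does not depend on the rest of the manifold.
\end{proof}

\begin{Theorem}\label{thmTQFT}
There is a boundary local TQFT $V\colon\Cob\to\vect$, and every boundary local TQFT is monoidally isomorphic to $V$. A boundary-defect TQFT is boundary local if and only if its values on decorated manifolds are given by \eqref{eqTV}. In particular, $|\cdot|_\calc$ is boundary local, and every boundary local TQFT is monoidally isomorphic to it.
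\end{Theorem}

\begin{proof}
The second assertion follows from Theorems~\ref{thmUnique} and~\ref{thmExist}, and the third follows from the first two. We prove the first.

(1) Call a linear combination $u$ of cobordisms $\varnothing\to\Sigma$ \emph{null} if $\tau(b\circ u)=0$ for all $b\colon\Sigma\to\varnothing$. Let $V(\Sigma)$ be the space of all such linear combinations modulo the null ones. Composition makes $V$ a functor. Since $\tau$ is multiplicative, it identifies $V(\varnothing)$ with $\Bbbk$, and $V$ restricts to $\tau$.

Disjoint union induces maps $V(\Sigma)\otimes V(\Sigma')\to V(\Sigma\sqcup\Sigma')$, which are natural and compatible with associativity, units and symmetry. They are injective, as one sees by pairing with cobordisms $b\sqcup b'$. For $u\colon\varnothing\to\Sigma\sqcup\Sigma'$, Lemma~\ref{lemCyl} gives
\[
u=\sum_i\lambda_i\,a_i\sqcup\bigl((b_i\sqcup\id_{\Sigma'})\circ u\bigr)\qquad\text{in }V(\Sigma\sqcup\Sigma').
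\]
So these maps are also surjective. The case $\Sigma'=\varnothing$ shows that the finitely many $a_i$ span $V(\Sigma)$. Thus $V$ is a boundary local TQFT.

(2) Let $Z$ be any boundary local TQFT. Its invariant is $\tau$ by Theorem~\ref{thmUnique}. Put $e=Z(E_\Sigma)$. For every linear combination $W$ of cobordisms $\Sigma\to\Sigma$, Lemma~\ref{lemCyl} gives
\[
\tr\bigl((1-e)Z(W)\bigr)=\tau(\tr W)-\tau\bigl(\tr(E_\Sigma\circ W)\bigr)=0.
\]
Taking $W=(\id_\Sigma-E_\Sigma)^{k-1}$ shows that $\tr\bigl((1-e)^k\bigr)=0$ for all $k\geq1$. In characteristic zero this forces $1-e$ to be nilpotent. Hence $e$ is invertible.

Consider the map $u\mapsto Z(u)(1)\in Z(\Sigma)$ on linear combinations of cobordisms $\varnothing\to\Sigma$. It is surjective, because the vectors $Z(a_i)(1)$ span a space containing the image of $e$. If $Z(u)=0$, then $u$ is null. Conversely, if $u$ is null, then
\[
e\,Z(u)=\sum_i\lambda_i\,\tau(b_i\circ u)\,Z(a_i)=0,
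\]
so $Z(u)=0$. We obtain isomorphisms $V(\Sigma)\to Z(\Sigma)$. They are natural and monoidal because $Z$ is a monoidal functor.
\end{proof}

\begin{Remark}
The map $V(W)$ is determined by the scalars $\tau(b\circ W\circ u)$. So every boundary local TQFT obeys the rules also on cobordisms with nonempty gluing boundary, which answers the question in \cite[Remark~3.5]{SS}.
\end{Remark}

\begin{Remark}
Theorem~\ref{thmExist} proves \cite[Hypothesis~2.17]{SS} for empty gluing boundary. We have not examined the skeletal formula for other cobordisms, and no argument above uses it. That case of the hypothesis enters only the definition of $|\cdot|_\calc$ in \cite{SS}, and so it concerns only the identification of $V$ with that functor. Existence and uniqueness of the boundary local TQFT hold without it.
\end{Remark}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BK}
Balsam B., Kirillov Jr. A., Turaev--Viro invariants as an extended TQFT, arXiv:1004.1533.

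\bibitem{BW}
Barrett J.W., Westbury B.W., Invariants of piecewise-linear 3-manifolds, \textit{Trans. Amer. Math. Soc.} \textbf{348} (1996), 3997--4022.

\bibitem{BGK}
Bhardwaj L., Gaiotto D., Kapustin A., State sum constructions of spin-TFTs and string net constructions of fermionic phases of matter, \textit{J. High Energy Phys.} \textbf{2017} (2017), no.~4, 096, arXiv:1605.01640.

\bibitem{BHMV}
Blanchet C., Habegger N., Masbaum G., Vogel P., Topological quantum field theories derived from the Kauffman bracket, \textit{Topology} \textbf{34} (1995), 883--927.

\bibitem{CGPV}
Costantino F., Geer N., Patureau-Mirand B., Virelizier A., Non compact (2+1)-TQFTs from non-semisimple spherical categories, arXiv:2302.04509.

\bibitem{EGNO}
Etingof P., Gelaki S., Nikshych D., Ostrik V., Tensor categories, \textit{Math. Surveys Monogr.}, Vol.~205, American Mathematical Society, Providence, RI, 2015.

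\bibitem{KS}
Karowski M., Schrader R., A combinatorial approach to topological quantum field theories and invariants of graphs, \textit{Comm. Math. Phys.} \textbf{151} (1993), 355--402.

\bibitem{K}
Kirillov Jr. A., On piecewise linear cell decompositions, \textit{Algebr. Geom. Topol.} \textbf{12} (2012), 95--108, arXiv:1009.4227.

\bibitem{LMWW}
Liu Z., Ming S., Wang Y., Wu J., 3-alterfolds and quantum invariants, arXiv:2307.12284.

\bibitem{RS}
Rourke C.P., Sanderson B.J., Introduction to piecewise-linear topology, Springer, New York, 1972.

\bibitem{RW}
Runkel I., Wang Y., Non-semisimple open-closed 3d TFT, arXiv:2608.08057.

\bibitem{SS}
Steffen M.-N., Schweigert C., A boundary characterization of Turaev--Viro TQFTs, \textit{SIGMA} \textbf{22} (2026), 079, arXiv:2508.13759.

\bibitem{TV}
Turaev V., Virelizier A., Monoidal categories and topological field theory, \textit{Progr. Math.}, Vol.~322, Birkh\"auser, Cham, 2017.

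\bibitem{TVi}
Turaev V.G., Viro O.Y., State sum invariants of 3-manifolds and quantum $6j$-symbols, \textit{Topology} \textbf{31} (1992), 865--902.

\bibitem{W}
Walker K., A universal state sum, arXiv:2104.02101.

\end{thebibliography}
\end{document}
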